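# A short proof of the Kapovitch–Petrunin–Tuschmann theorem on nonnegative pinching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovitch, Petrunin and Tuschmann constructed, in every dimension $n\ge 10$, infinitely many homotopy equivalent but pairwise non-homeomorphic closed simply connected manifolds with $0\le \sec\le 1$, positive Ricci curvature and uniformly bounded diameter. We give a short proof using one explicit family of $S^3$-bundles over $S^2\times S^2$. The proof gives an explicit diameter bound. It also covers dimensions $7$ and $9$, and dimension $7$ is the least possible.

## 1. Introduction

### Previous results

Yau asked whether a homotopy type can contain infinitely many diffeomorphism types of closed positively curved manifolds. For nonnegative curvature this does happen, by the work of Grove and Ziller on sphere bundles over $S^4$ [GZ]. Their examples, however, admit no uniform upper curvature bound once the diameter is bounded. Kapovitch, Petrunin and Tuschmann obtained both bounds at once.

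**Theorem A of [KPT].** *There is $D>0$ such that for each $n\ge10$ there are infinitely many pairwise homotopy equivalent, pairwise non-homeomorphic, closed simply connected Riemannian $n$-manifolds with $0\le\sec\le1$, $\operatorname{Ric}>0$ and $\operatorname{diam}\le D$.*

No such sequence exists for $n\le6$, by the finiteness theorem of Fang–Rong [FR] and Tuschmann [Tu]. In dimensions $7$ and $9$, the simply connected examples in [KPT] are only shown to satisfy $|\sec|\le1$ and $\operatorname{diam}\le D$.

Belegradek, Kwasik and Schultz [BKS] sharpened the results of [KPT] on souls by modifying the original construction. Ottenburger [Ot] found five-dimensional nonnegatively pinched examples that are not simply connected. The recent preprint [Pre] gives infinitely many positively curved five-manifolds in one homotopy type, again not simply connected. As far as I know, the original argument has remained the simplest proof of Theorem A, and $n\ge10$ the best known range.

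### What is new

**Theorem.** *Let $n=7$ or $n\ge9$. There are closed simply connected Riemannian $n$-manifolds $M_1^n,M_2^n,\dots$ that are pairwise homotopy equivalent, are pairwise non-homeomorphic, and satisfy*
$$0\le\sec\le1,\qquad \operatorname{Ric}>0,\qquad \operatorname{diam}\le52\pi .$$

This contains Theorem A. The main point is the simpler proof.

The examples in [KPT] are built in two stages: they are varying circle bundles over a sphere bundle over $S^2\times S^2\times S^2$. Ours are sphere bundles over $S^2\times S^2$. This shortens each part of the argument.

- The circle bundles disappear. So do the lemma identifying their homotopy type and the Gysin sequence computations.
- One explicit clutching function on $S^4$ replaces the skeleton-by-skeleton obstruction argument in a classifying space, together with the unspecified integer that argument produces.
- One triangle inequality replaces the compactness lemma used to bound the curvature.

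Several ideas are borrowed. The use of fibre homotopy trivial sphere bundles with different Pontryagin classes is classical and is also the strategy of [KPT]. The clutching argument goes back to James and Whitehead [JW]. Uniform curvature bounds for torus quotients go back to Eschenburg [Es], and Totaro [To] used them for products of $3$-spheres. Quotients $(S^3)^3/T^2$ are themselves well known; see [DV]. The new ingredient is a choice of weights for which the Euler class vanishes, the Pontryagin class grows, and the curvature stays bounded.

### Facts used

Besides elementary bundle theory and homotopy theory, the proof uses four classical facts. It uses no result of [KPT].

**(F1)** (O'Neill [ON].) In a Riemannian submersion, let $X,Y$ be horizontal vector fields that are orthonormal at a point. The plane they span there projects to a plane of curvature $\sec(X,Y)+\frac34\,|[X,Y]^{\mathrm{vert}}|^2$.

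**(F2)** ([Mi1, §3], [MS, §20].) Regard $S^3$ as the unit quaternions. Every oriented rank $4$ real vector bundle over $S^4$ has a clutching function $u\mapsto(v\mapsto u^hvu^j)$ with $h,j\in\mathbb Z$. Its Euler number is $\pm(h+j)$ and its first Pontryagin number is $\pm2(h-j)$.

**(F3)** ([Td].) $\pi_6(S^3)\cong\mathbb Z/12$.

**(F4)** (Novikov [No].) Homeomorphisms between closed smooth manifolds preserve rational Pontryagin classes.

## 2. Proof of the theorem

Give $P=S^3\times S^3\times S^3\subset(\mathbb C^2)^3$ the product of the unit round metrics. For $k\ge1$, let the torus $T=S^1\times S^1$ act isometrically on $P$ by
$$
(s,t)\cdot\bigl(a,\ b,\ (z,w)\bigr)=\bigl(sa,\ tb,\ ((s^kt)^5z,\ s^kt^{-1}w)\bigr). \tag{1}
$$
The action is free, since it is free on the first two factors. Give
$$M_k=P/T$$
the quotient metric. This is a closed $7$-manifold. It is simply connected because $P$ is simply connected and $T$ is connected.

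Put $M_k^7=M_k$. For $n\ge9$ put $M_k^n=M_k\times S^{n-7}$, with the unit round metric on the last factor. We will rescale the metrics at the end.

The Hopf maps on the first two factors give a projection
$$q\colon M_k\to B=S^2\times S^2 .$$
It exhibits $M_k$ as the unit sphere bundle of $V_k=(S^3\times S^3\times\mathbb C^2)/T$.

Let $x,y\in H^2(B;\mathbb Z)$ be the first Chern classes of the line bundles associated with the characters $s,t$. They are generators coming from the two factors, so $x^2=y^2=0$ and $xy$ generates $H^4(B;\mathbb Z)$. By (1), $V_k$ is the sum of two complex line bundles with Chern classes $5(kx+y)$ and $kx-y$. As an oriented real bundle it therefore has
$$
\begin{aligned}
w_2(V_k)&=(6kx+4y)\bmod 2=0,\\
e(V_k)&=5(kx+y)(kx-y)=0,\\
p_1(V_k)&=25(kx+y)^2+(kx-y)^2=48k\,xy .
\end{aligned} \tag{2}
$$

### Step 1. Each $M_k$ is homotopy equivalent to $S^2\times S^2\times S^3$

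Since $w_2(V_k)=0$, the real bundle $V_k$ is trivial over $S^2\vee S^2$. Hence it is the pullback of an oriented bundle $\xi$ under the degree one map $B\to B/(S^2\vee S^2)=S^4$. By (2) and (F2), the clutching function of $\xi$ is
$$u\mapsto\rho(u^h),\qquad\text{where }\ \rho(u)v=uvu^{-1}\ \text{ and }\ h=\pm12k .$$

The map $\rho$ takes values in the space $F$ of degree one maps $(S^3,1)\to(S^3,1)$. This space is a component of $\Omega^3S^3$, so $\pi_3(F)\cong\pi_6(S^3)\cong\mathbb Z/12$. The map $u\mapsto u^h$ has degree $h$. Thus the clutching function represents $h[\rho]=0$ in $\pi_3(F)$ and extends to a map $\Phi\colon D^4\to F$.

The sphere bundle of $\xi$ consists of two copies of $D^4\times S^3$, glued along their boundaries by $(u,v)\mapsto(u,\Phi(u)v)$. Map the first copy to $S^3$ by $(u,v)\mapsto\Phi(u)v$ and the second by $(u,v)\mapsto v$. These maps agree under the gluing. Pulling back to $M_k$, we obtain $f\colon M_k\to S^3$ of degree one on every fibre.

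So $(q,f)\colon M_k\to B\times S^3$ is a map of bundles over $B$ that is a homotopy equivalence on each fibre. By the five lemma and Whitehead's theorem, it is a homotopy equivalence. In particular, for fixed $n$ all the $M_k^n$ are homotopy equivalent.

### Step 2. The $M_k^n$ are pairwise non-homeomorphic

We have $TM_k\oplus\mathbb R\cong q^*(TB\oplus V_k)$, and tangent bundles of spheres are stably trivial. Hence (2) gives
$$p_1(M_k^n)=48k\,\omega,$$
where $\omega$ is the pullback of $xy$. By Step 1 and the Künneth formula, $H^4(M_k^n;\mathbb Z)$ is free abelian and $\omega$ is primitive. So $48k$ is the largest integer dividing $p_1(M_k^n)$.

As there is no torsion in $H^4$, (F4) shows that any homeomorphism $M_k^n\to M_l^n$ preserves the integral class $p_1$. This forces $k=l$.

### Step 3. $0\le\sec(M_k)\le26^2$

Write $X_1,X_2,X_3$ for the components of a tangent vector $X$ of $P$. For orthonormal $X,Y$,
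$$\sec_P(X,Y)=\sum_{i=1}^3|X_i\wedge Y_i|^2\in[0,1]. \tag{3}$$
By (F1), $\sec(M_k)\ge0$.

For the upper bound, note that each vertical vector is a value of an action field of (1). Such a field $K$ is the restriction to $P$ of a linear map
$$A=\sqrt{-1}\,\operatorname{diag}(\sigma,\sigma,\tau,\tau,5\alpha,\beta),\qquad \alpha=k\sigma+\tau,\quad\beta=k\sigma-\tau,$$
with $\sigma,\tau\in\mathbb R$. Suppose that $|K|\le1$ at the point $(a,b,(z,w))$, that is,
$$\sigma^2+\tau^2+25\alpha^2|z|^2+\beta^2|w|^2\le1 .$$
Then $|\sigma|,|\tau|\le1$. Since $|z|^2+|w|^2=1$, at least one of $|\alpha|,|\beta|$ is at most $1$. But $|\alpha-\beta|=2|\tau|\le2$. Therefore, **independently of $k$**,
$$|\alpha|,|\beta|\le3,\qquad\text{and so}\qquad\|A\|_{\mathrm{op}}\le15. \tag{4}$$

Let $X,Y$ be horizontal fields, orthonormal at this point. Differentiating the identities $\langle Y,K\rangle=0$ along $X$ and $\langle X,K\rangle=0$ along $Y$ gives
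$$|\langle[X,Y],K\rangle|=|\langle X,AY\rangle-\langle Y,AX\rangle|\le30 .$$
This holds for every vertical unit vector at the point, so $|[X,Y]^{\mathrm{vert}}|\le30$. By (F1) and (3),
$$\sec(M_k)\le1+\tfrac34\cdot30^2=26^2 .$$

### Step 4. $\operatorname{Ric}(M_k)>0$

Since $\sec\ge0$, it suffices to show that every unit vector lies in a plane of positive curvature. Let $X$ be its horizontal lift. Choose $i$ with $X_i\ne0$, and let $U\cong\mathbb R^3$ be the tangent space of the $i$-th factor of $P$.

The vertical $2$-plane projects nontrivially to each of the first two factors. So it is not contained in $U$, and it meets $U$ in dimension at most $1$. This intersection is the orthogonal complement in $U$ of the projection of the horizontal space to $U$. That projection thus has dimension at least $2$.

Hence there is a horizontal $Y$ with $X_i\wedge Y_i\ne0$. After subtracting a multiple of $X$ and normalizing, we may assume that $X,Y$ are orthonormal. By (3) and (F1), they project to a plane of positive curvature.

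### Conclusion

The bounds $0\le\sec\le26^2$ and $\operatorname{Ric}>0$, and simple connectivity, persist under taking the product with a unit sphere of dimension at least $2$. Each $M_k^n$ is a Riemannian quotient of a product of at most four unit spheres, so its diameter is at most $\sqrt4\,\pi=2\pi$. Multiplying all lengths by $26$ proves the theorem. $\qquad\blacksquare$

## 3. Complements

Nothing in this section is needed for the theorem.

**Why one stage suffices.** In [KPT] the curvature is bounded by choosing all the acting tori inside one freely acting $T^3$. Our tori also lie in a fixed $T^3$, obtained by replacing $s^k$ in (1) with an independent variable. This action is not free: it has stabilizer $\mathbb Z/5$ along $w=0$. But a curvature bound is infinitesimal and is unaffected by finite stabilizers. Allowing them lets the third sphere both control the curvature and carry the Pontryagin class. In [KPT] these tasks are performed by two different spheres.

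**The remaining dimension.** Together with [FR, Tu], the theorem decides whether such sequences exist in every dimension except $8$. We make no claim about $n=8$.

**Souls.** The same family also yields Theorem B of [KPT], by Belegradek's method [Be]. We do not treat the moduli space result, Theorem C of [KPT].

**Corollary.** *Let $N=S^2\times S^2\times S^3$ and $\ell\ge8$. Each of $N\times\mathbb R^\ell$ and $N\times S^3\times\mathbb R^\ell$ carries infinitely many complete metrics with $0\le\sec\le1$ whose souls are pairwise non-homeomorphic and have diameter at most $52\pi$.*

*Proof.* Let $T$ act on $\mathbb R^\ell=\mathbb C^2\oplus\mathbb R^{\ell-4}$ by the characters $s^kt$ and $(s^kt^{-1})^5$ on $\mathbb C^2$, and trivially on the rest. Give $\mathbb R^\ell$ the flat metric and put $E_k=(P\times\mathbb R^\ell)/T$. The new weights are $\alpha$ and $5\beta$, so (4) still holds. Thus the complete manifold $E_k$ has $0\le\sec\le26^2$.

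The rays from a point of the zero section are exactly the images of the radial rays in $\mathbb R^\ell$. The ray in the unit direction $e$ has Busemann function $[p,v]\mapsto\max_{g\in T}\langle gv,e\rangle$. The supremum of these functions is $|v|$, so the zero section $M_k$ is a soul.

As a vector bundle over $M_k$, we have $E_k=q^*W_k\oplus\mathbb R^{\ell-4}$, where $W_k$ is the sum of line bundles with Chern classes $kx+y$ and $5(kx-y)$. As in (2), $w_2(W_k)=0$ and $p_1(W_k)=-48k\,xy$. So $V_k\oplus W_k$ is pulled back from a bundle over $S^4$ with $p_1=0$, and is therefore stably trivial. Hence $TE_k$ is stably trivial.

Let $D_k\subset E_k$ be the unit disc bundle. Since $\dim D_k\ge15$, Step 1 and Whitney's embedding theorem give an embedding $N\to\operatorname{int}D_k$ that is a homotopy equivalence. Its normal bundle is stably trivial and has rank $\ell>7$, so it is trivial.

Remove from $D_k$ the interior of a tubular neighbourhood $N\times D^\ell$. What remains is a simply connected cobordism with simply connected ends. By excision, its homology relative to $N\times S^{\ell-1}$ vanishes. Such a cobordism of dimension at least $6$ is a product, by the h-cobordism theorem [Mi2, Theorem 9.1]. Thus $E_k$ is diffeomorphic to $N\times\mathbb R^\ell$.

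Now multiply lengths in $E_k$ and in $E_k\times S^3$ by $26$. Their souls are the manifolds $M_k^7$ and $M_k^{10}$ of the theorem. $\qquad\blacksquare$

## References

[Be] I. Belegradek, *Vector bundles with infinitely many souls*, Proc. Amer. Math. Soc. 131 (2003), 2217–2221.

[BKS] I. Belegradek, S. Kwasik, R. Schultz, *Moduli spaces of nonnegative sectional curvature and non-unique souls*, J. Differential Geom. 89 (2011); arXiv:0912.4869.

[DV] J. DeVito, *The classification of compact simply connected biquotients in dimension 6 and 7*, arXiv:1403.6087.

[Es] J.-H. Eschenburg, *New examples of manifolds with strictly positive curvature*, Invent. Math. 66 (1982), 469–480.

[FR] F. Fang, X. Rong, *Curvature, diameter, homotopy groups, and cohomology rings*, Duke Math. J. 107 (2001), 135–158.

[GZ] K. Grove, W. Ziller, *Curvature and symmetry of Milnor spheres*, Ann. of Math. 152 (2000), 331–367.

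[JW] I. M. James, J. H. C. Whitehead, *The homotopy theory of sphere bundles over spheres (I)*, Proc. London Math. Soc. (3) 4 (1954), 196–218.

[KPT] V. Kapovitch, A. Petrunin, W. Tuschmann, *Nonnegative pinching, moduli spaces and bundles with infinitely many souls*, J. Differential Geom. 71 (2005), 365–383; arXiv:math/0411179.

[Mi1] J. Milnor, *On manifolds homeomorphic to the 7-sphere*, Ann. of Math. 64 (1956), 399–405.

[Mi2] J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton University Press, 1965.

[MS] J. Milnor, J. Stasheff, *Characteristic Classes*, Princeton University Press, 1974.

[No] S. P. Novikov, *Topological invariance of rational Pontrjagin classes*, Dokl. Akad. Nauk SSSR 163 (1965), 298–300.

[ON] B. O'Neill, *The fundamental equations of a submersion*, Michigan Math. J. 13 (1966), 459–469.

[Ot] S. Ottenburger, *Simply and tangentially homotopy equivalent but non-homeomorphic homogeneous manifolds*, arXiv:1102.5708.

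[Pre] *Geometric deformations and topology in positive sectional curvature*, preprint (2026), arXiv:2612.13073.

[Td] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Princeton University Press, 1962.

[To] B. Totaro, *Curvature, diameter, and quotient manifolds*, Math. Res. Lett. 10 (2003), 191–203; arXiv:math/0209173.

[Tu] W. Tuschmann, *Geometric diffeomorphism finiteness in low dimensions and homotopy group finiteness*, Math. Ann. 322 (2002), 413–420; arXiv:math/9908156.
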